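# Nonequilibrium condensation in boundary-driven lattice models: threshold and limit law

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain that conserves mass and energy can condense when it is driven by two heat baths, neither of which is supercritical. The exact results available so far concern average profiles. We study the steady state itself, for local energy $c^\alpha$ with any $\alpha>1$. For arbitrary baths we prove that the participation ratio stays positive in the thermodynamic limit if and only if the average profile crosses the critical line. For critical baths we obtain the full limit law. The background is at infinite temperature, and all the excess energy lies in single-site peaks whose joint distribution is given by coalescing Brownian motions. The limiting participation ratio follows in closed form.

## 1 Introduction

In a condensation transition, a finite fraction of a conserved quantity ends up on a vanishing fraction of the sites. Two conservation laws are enough to produce it. Suppose that the local masses $c_i$ and their energies $c_i^\alpha$ have fixed densities $a$ and $h$. Above a critical line $h_C(a)$, the equilibrium state is an infinite-temperature background plus one site holding all the excess energy [1–3].

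The driven problem is less well understood. A chain between two subcritical baths can condense in its interior, as found numerically in [4] and analyzed by linear response in [5]. Giusfredi, Iubini and Politi [6] computed the average profiles of the nonequilibrium steady state (NESS) exactly. The profiles lie on the chord joining the two baths in the $(a,h)$ plane, and this chord can cross the critical line. A variant with pinned peaks, which grow indefinitely, was studied in [7].

Averages do not tell how the excess energy is distributed. It could be spread over many moderately high sites, and then the order parameter, the participation ratio $Y_2$, would vanish. The simulations of [6] show a few travelling peaks, but also a $Y_2(N)$ that decreases at all sizes explored. Its limit, and the dependence of that limit on the baths, were left open.

We make two advances. We prove that the crossing of the critical line is exactly the threshold for a positive $Y_2$. For critical baths, the setting in which [6] studies the condensate, we also determine the whole limit law of the NESS and compute $Y_2(\infty)$.

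The limit is a continuum form of Takayasu's model of aggregation with injection. The exponent $4/3$ and the use of interval masses come from that model [8], and open versions of it are studied in [9, 10]. The description by backward coalescing paths is the duality of [11, 12]. In those works merging is a postulated rule, whereas here the bulk moves are reversible and merging has to be proved. The closest rigorous result we know is that of Kim and Landim [13]. They obtain coalescing Brownian motions for a fixed number of condensates on an empty background, in a closed inclusion process with a vanishing diffusivity parameter. Our model has no small parameter, and its peaks are created by the background.

We use the entropy method of [14, 15]. The new step is to show that the background mass current accounts for the whole leading entropy production, by an inequality of the thermodynamic-uncertainty type [16]. What remains is too small to keep two neighbouring peaks from merging.

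Section 2 defines the models and Sec. 3 states the results. Section 4 treats second moments, Sec. 5 local equilibrium, and Sec. 6 the contacts between peaks. Section 7 completes the proofs, and Sec. 8 discusses their scope. Auxiliary calculations are in the appendices.

## 2 The models and the nonequilibrium setup

Sites $i=1,\dots,N$ carry masses $c_i\ge0$ and energies $\epsilon_i=F(c_i)$, with $F(c)=c^\alpha$ and $\alpha>1$. The single-site Gibbs laws are proportional to $e^{mc-\beta F(c)}$, with $\beta\ge0$. At $\beta=0$ they are the exponential laws $\rho_a$ of mean $a$, whose energy is $h_C(a)=\Gamma(1+\alpha)a^\alpha$.

The dynamics is that of [6] with finite-efficiency baths.

- At rate one, each triplet $T_j=\{j-1,j,j+1\}$ is resampled from Lebesgue measure conditioned on its mass $M_j$ and energy $E_j$. For $\alpha=2$ this is the uniform choice on the admissible arcs.
- At rate one, $c_1$ and $c_N$ are redrawn from Gibbs laws $\rho_L$ and $\rho_R$, with averages $(a_L,h_L)$ and $(a_R,h_R)$.

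We write $P_j$ for the average over the move of $T_j$, and $L$ for the generator. A function is *$j$-invariant* if it depends on $T_j$ only through $M_j$ and $E_j$. Constants $c,C>0$ do not depend on $N$, and $\asymp$ means equality up to such constants.

The move has three properties, proved in Appendix A.

**(T1)** The $j$-invariant quantity $e_j=[(M_j^\alpha-E_j)/M_j^{\alpha-1}]^\alpha$ is comparable to the second largest energy in $T_j$. Hence the *contact* $\kappa_j$ satisfies
$$\kappa_j:=P_j\Big[\tfrac13\sum_{k<l\in T_j}\epsilon_k\epsilon_l\Big]\asymp E_je_j\asymp\sum_{k<l\in T_j}\epsilon_k\epsilon_l .\tag{1}$$

**(T2)** There is $\eta>0$ such that, if $e_j>0$, the smallest energy after the move is at most $\eta e_j$ with probability at most $1/2$.

**(T3)** If one mass diverges while the other two stay bounded, the move splits the sum of the two smaller masses uniformly between them.

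For large $N$ a stationary law exists, and every stationary law has a density $f$ and finite $\langle\epsilon_i^2\rangle$ (Appendix B). The results hold for any choice of stationary laws, whose averages we denote by $\langle\cdot\rangle$.

The averages are known [6]:
$$\langle c_i\rangle=a_L+A_i(a_R-a_L),\qquad h_i:=\langle\epsilon_i\rangle=h_L+A_i(h_R-h_L).\tag{2}$$
Here $A$ is harmonic for the following walk, with $A_0=0$ and $A_{N+1}=1$. For each triplet containing it, the walker jumps to each of the other two sites at rate $1/3$. It jumps from $1$ to $0$ and from $N$ to $N+1$ at rate one, and is absorbed there.

The current $J=A_1$ is the same through every cut. For $d_k=A_{k+1}-A_k$ this reads $d_{k-1}+4d_k+d_{k+1}=3J$ and $2d_1+d_2=3J$. Therefore
$$d_k=\tfrac J2\big[1+(\sqrt3+o(1))(r^{k-1}+r^{N-1-k})\big],\qquad r=\sqrt3-2,\qquad NJ\to2 ,\tag{3}$$
for $1\le k<N$. In particular $d_k\asymp1/N$.

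The Green function $G$ of the walk is the potential of a unit electric current. No edge carries more than the total current, so
$$|G(i+1,k)-G(i,k)|\le3\qquad(0\le i\le N).\tag{4}$$

## 3 The steady state in the thermodynamic limit

Let $a(x)$ and $h(x)$ be the linear interpolations of the bath values on $[0,1]$. Set $g(x)=h_C(a(x))$, $\Delta=h-g$ and $\bar h=(h_L+h_R)/2$. Define
$$\mu_N=\frac1N\sum_i\epsilon_i\,\delta_{i/N},\qquad Q_N=\frac1{N^2}\sum_i\langle\epsilon_i^2\rangle,\qquad Y_2(N)=\frac{Q_N}{\bar h^2}.$$

**Theorem 1 (threshold).** *For arbitrary baths,*
$$\limsup_{N\to\infty}Y_2(N)\le\frac1{\bar h^2}\int_0^1\max(\Delta,0)^2\,dx .\tag{5}$$
*If $\Delta(x)>0$ for some $x$, then $\liminf_N Y_2(N)>0$.*

**Theorem 2 (limit law).** *Let both baths be critical ($\beta_L=\beta_R=0$), with $a_L\ne a_R$. As $N\to\infty$:*

*(a) For $0<x<1$, the masses near site $xN$ become independent, with law $\rho_{a(x)}$.*

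*(b) $\mu_N$ converges in law to $g\,dx+\xi$, where $\xi=\sum_k\xi_k\delta_{y_k}$ is a purely atomic random measure. For $x_0<\dots<x_n$,*
$$\big(\xi((x_{r-1},x_r])\big)_{r=1}^n\overset{d}{=}\Big(\int_0^\infty\big[g'(X^r_t)-g'(X^{r-1}_t)\big]dt\Big)_{r=1}^n .\tag{6}$$
*Here $X^0,\dots,X^n$ are Brownian motions with generator $d^2/dx^2$, started at $x_0,\dots,x_n$ and reflected at $0$ and $1$. They move independently until they meet, and then coalesce.*

*(c) Each atom is a single site: the points $(i/N,\epsilon_i/N)$ converge in law to the point process $\{(y_k,\xi_k)\}$ on $(0,1)\times(0,\infty)$.*

*(d) The participation ratio converges:*
$$\lim_{N\to\infty}Y_2(N)=\frac1{\bar h^2}\int_0^1\Delta(x)^2\,dx .\tag{7}$$

*(e) The mean number of atoms larger than $s$ satisfies*
$$\mathbb E\,\#\{k:\xi_k>s\}\sim\frac{s^{-1/3}}{\Gamma(1/3)}\int_0^1\Big(\tfrac32g''(x)\Big)^{1/3}dx\qquad(s\to0).\tag{8}$$

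For $\alpha=2$ we have $\Delta=2(a_R-a_L)^2x(1-x)$, and (7) becomes
$$Y_2(\infty)=\frac{2\,(a_R-a_L)^4}{15\,(a_L^2+a_R^2)^2}.\tag{9}$$
This is about $0.0505$ for the baths $a_L=1$, $a_R=5$ used in [6]. For general $\alpha$ and $a_R\to a_L$,
$$Y_2(\infty)\sim\frac{\alpha^2(\alpha-1)^2}{120}\Big(\frac{a_R-a_L}{a_L}\Big)^4 ,$$
which answers the question raised there.

## 4 Second moments: a sum rule

Below, $B$ is a closed interval in $(0,1)$, and $j\in B$ means $j/N\in B$.

**Lemma 1.** *We have $Q_N+N^{-1}\sum_j\langle\kappa_j\rangle\le C$, and*
$$Q_N+\frac1N\sum_{j\in B}\langle\kappa_j\rangle\le\int_0^1h^2\,dx+o(1).\tag{10}$$
*For $\varphi\in C_c^\infty(0,1)$, and $y=c$ or $y=\epsilon$,*
$$\mathrm{Var}\Big(\frac1N\sum_i\varphi(i/N)y_i\Big)\le\frac{C_\varphi}{N^2}\Big(1+\sum_i\langle y_i^2\rangle\Big).\tag{11}$$
*Finally,*
$$\limsup_N\frac1{N^2}\sum_{i,k\in B,\ 0<k-i\le\delta N}\langle\epsilon_i\epsilon_k\rangle\le C_B\,\delta .\tag{12}$$

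*Proof of (10).* Let $V=\sum_{i,k}A_{\min(i,k)}(1-A_{\max(i,k)})\epsilon_i\epsilon_k$. We compare $P_j$ with the *merging move* $P_j^\circ$, which puts all of $E_j$ on one uniformly chosen site of $T_j$. By permutation symmetry, the two moves agree on terms with at most one index in $T_j$. The other terms give
$$(P_j-P_j^\circ)V=-b_j\kappa_j,\qquad b_j=\sum_{k<l\in T_j}(A_l-A_k)(1-A_l+A_k).$$

Under merging moves, two tagged units of energy at $i\le k$ perform copies of the walk and never cross. Both $A_i$ and $A_k$ are martingales, so the drift of $A_i(1-A_k)$ is minus their covariation rate $\gamma_{ik}$. This rate is $O(N^{-2})$ and vanishes for $k-i>2$. Using (1) and adding the energy injected by the baths,
$$LV=-\sum_i\gamma_{ii}\epsilon_i^2-\sum_j\big(b_j+O(N^{-2})\big)\kappa_j+2J\sum_ih_i\epsilon_i+O(N^{-1})(1+\epsilon_1+\epsilon_N).\tag{13}$$

By (3), $N^2\gamma_{ii}$ and $Nb_j$ are bounded below, and they tend to $4$ away from the ends. The average of the third term tends to $4\int h^2$. Thus $\langle LV\rangle=0$ gives the first bound of the lemma.

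It also gives (10), provided a fixed number of sites at each end contributes $o(1)$ to $Q_N$. The profile $\langle\epsilon_i^2\rangle$ obeys the same linear equations as $h_i$, with a source bounded by $C\sum_{j:\,i\in T_j}\langle\kappa_j\rangle$. By (4), $\langle\epsilon_i^2\rangle\le CN\min(i,N+1-i)$, which suffices.

*Proof of (11).* Let $\bar y=y-\langle y\rangle$, so that $L\bar y=-G^{-1}\bar y$. By (4), a move with increment $\delta y$ satisfies $|G\,\delta y|^2\le CN|\delta y|^2$. Stationarity of $|G\bar y|^2$ then gives
$$\langle\bar y\cdot G\bar y\rangle\le CN\Big(1+\sum_i\langle y_i^2\rangle\Big).$$
Now use $(\varphi\cdot\bar y)^2\le(\varphi\cdot G^{-1}\varphi)(\bar y\cdot G\bar y)$ and $\varphi\cdot G^{-1}\varphi\le C_\varphi/N$.

*Proof of (12).* Use stationarity of $\sum_{i<k}\Phi(A_i,A_k)\epsilon_i\epsilon_k$, with
$$\Phi(s,t)=s(1-t)\,\delta\,\big(1-e^{-(t-s)/\delta}\big).$$
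This function is Lipschitz uniformly in $\delta$. It vanishes on the boundary of the triangle $0\le s\le t\le1$ and is concave in each variable.

Pairs with $k-i\ge3$ therefore have nonpositive drift. For those appearing in (12), the drift is at most $-c_B\,\epsilon_i\epsilon_k/(\delta N^2)$. Pairs with $0\le k-i\le2$ contribute at most $CN^{-1}\sum_j\kappa_j$, and the injection at most $CN^{-1}\sum_i\epsilon_i$. Both have bounded averages, and (12) follows. ∎

Since $c^2\le\ell^2+\ell^{2-2\alpha}\epsilon^2$ for every $\ell$, the right side of (11) vanishes for $y=c$. The mass profile thus converges in probability to $a(x)$.

## 5 Entropy production and local equilibrium

Let $\psi=\sqrt f$. For a $j$-invariant weight $w\ge0$, set $D_j(w)=\int w\,(\psi-P_j\psi)^2$, and write $D_j=D_j(1)$. The entropy balance (Appendix B) gives
$$4\sum_jD_j\le J\big[(m_R-m_L)(a_R-a_L)-(\beta_R-\beta_L)(h_R-h_L)\big]\le C/N .\tag{14}$$

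We need a cutoff on the energy. Take a closed interval $B'\subset(0,1)$ with $B$ in its interior, and $\zeta\in C_c^\infty(0,1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B'$. The event
$$\mathcal A=\{\mu_N(\zeta)\le\Lambda\}$$
is invariant under moves and permutations inside $B'$. On it, the energy in $B'$ is at most $\Lambda N$.

**Lemma 2.**

*(a) Exchanging $c_l$ and $c_p$ changes the NESS by at most $C(|l-p|/N)^{1/2}$ in total variation. The move $P_j$ changes it by at most $CN^{-1/2}$.*

*(b) If $|H_j|\le C(1+E_j1_{\mathcal A})$, then $N^{-1}\sum_{j\in B}|\langle H_j-P_jH_j\rangle|\to0$.*

*(c) Let $|H_k|\le C(1+\epsilon_k)1_{\mathcal A}$. Let $\tau^k$ exchange two sites other than $k$, both within distance $\delta N$ of $k$. For small $\delta$,*
$$N^{-1}\sum_{k\in B}|\langle H_k-H_k\circ\tau^k\rangle|\le C_\Lambda\sqrt\delta .$$

*Proof.* If $|H|\le w$ with $w$ $j$-invariant, Cauchy–Schwarz gives
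$$|\langle H-P_jH\rangle|=\Big|\int\big(\psi^2-(P_j\psi)^2\big)(H-P_jH)\Big|\le4\sqrt{D_j(w)\langle w\rangle}.$$
With (14), this proves (b) and the second part of (a).

Since $P_j\psi$ is symmetric in $T_j$, a swap $\tau$ inside $T_j$ satisfies
$$\int w\,(\psi-\psi\circ\tau)^2\le4D_j(w).\tag{15}$$
An exchange of $l$ and $p$ is a product of fewer than $2|l-p|$ nearest-neighbour swaps, using each bond at most twice. Cauchy–Schwarz and (14) give $\int(\psi-\psi\circ\tau_{lp})^2\le C|l-p|/N$, which proves (a).

For (c), insert the weight $w_k=(1+\epsilon_k)1_{\mathcal A}$. Along the path, the content of site $k$ moves by at most one site. The transported weights, summed over $k$, are therefore at most $(1+3\Lambda)N$. Hence
$$\sum_k\int w_k(\psi-\psi\circ\tau^k)^2\le C\,\delta N\,(1+3\Lambda)N\sum_jD_j\le C_\Lambda\,\delta N .$$
One more application of Cauchy–Schwarz gives (c). ∎

Let $\pi_I$ be the empirical distribution of the masses in an interval $I\subset(0,1)$.

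**Lemma 3.** *Every sequence of sizes has a subsequence along which, for all $x\in(0,1)$, the masses near $xN$ converge to a mixture of product laws $\pi_x^{\otimes\mathbb Z}$. The mixture is continuous in $x$. Almost surely, $\pi_x$ is a Gibbs law or a point mass, with mean $a(x)$.*

*Moreover, let $\phi$ be bounded and continuous, and suppose that $\pi_x(\phi)\ge b(x)$ almost surely, with $b$ continuous. Then for every fixed $I$,*
$$\pi_I(\phi)\ge\inf_Ib-o(1)\quad\text{in probability.}\tag{16}$$

*Proof.* The local laws are tight by (2), and asymptotically equicontinuous in $x$ by Lemma 2(a). This gives the subsequence. By the same lemma, each limit is exchangeable and invariant under the triplet move.

By de Finetti's theorem the limit is a mixture of products. The random law $\pi_x$ is determined by the sites outside the triplet, so $\pi_x^{\otimes3}$ is itself invariant. Appendix A shows that $\pi_x$ is then a Gibbs law or a point mass.

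By Lemma 2(a), each moment of $\pi_I(\phi)$ is within $C|I|^{1/2}+o(1)$ of the corresponding moment of $\pi_x(\phi)$, for $x\in I$. Take $\phi=\min(c,\ell)$ and use the convergence of the mass profile. Letting $|I|\to0$ and $\ell\to\infty$ gives $\mathbb E\,\pi_x(c)^2\le a(x)^2$. Uniform integrability gives $\mathbb E\,\pi_x(c)=a(x)$, so $\pi_x(c)=a(x)$ almost surely.

By polynomial approximation, $\limsup_N\langle(b(x)-\pi_I(\phi))_+\rangle$ tends to zero uniformly as $|I|\to0$. Cutting a fixed interval into small ones gives (16). ∎

Among these laws, $\rho_{a(x)}$ maximizes the average of every convex function, and it is the only one with variance $a(x)^2$ (Appendix A). In particular $\pi_x(F)\le g(x)$.

The next lemma shows that, for critical baths, rare configurations produce a negligible share of the entropy.

**Lemma 4.** *Under the hypotheses of Theorem 2, $\pi_x=\rho_{a(x)}$. Moreover,*
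$$\lim_{t\to0}\ \limsup_N\ \sup\ N\sum_jD_j(w_j)=0,\tag{17}$$
*where the supremum is over $j$-invariant weights $0\le w_j\le1$ with $N^{-1}\sum_j\langle w_j\rangle\le t$.*

*Proof.* Put $a'=a_R-a_L$ and $\iota=\int_0^1a^{-2}dx=1/(a_La_R)$. Since $m=-1/a$ for a critical bath, (14) reads
$$N\sum_jD_j\le\tfrac12a'^2\iota+o(1).\tag{18}$$

Let $\phi=\min(c,\ell)$, $U_j=\phi(c_{j+1})-\phi(c_{j-1})$ and $\varphi\in C_c^\infty(0,1)$. Work along a subsequence of Lemma 3. Summation by parts gives
$$\sum_j\varphi(j/N)\langle U_j\rangle\to-2\int\varphi'\,\mathbb E\pi_x(\phi)\,dx=2a'\!\int\varphi\,dx+o_\ell(1),$$
where $o_\ell(1)\to0$ as $\ell\to\infty$.

Since $P_jU_j=0$, every bounded $j$-invariant $w$ satisfies
$$\langle wU_j\rangle=\int w\,(\psi-P_j\psi)(\psi+P_j\psi)U_j .$$
Split $1=w_j+(1-w_j)$ and apply Cauchy–Schwarz to each part. The first part contributes at most $C_{\varphi,\ell}\sqrt t$. For the second, note that $\int(\psi+P_j\psi)^2U_j^2=4\langle U_j^2\rangle+o(1)$. This tends to $8\,\mathbb E\,\mathrm{Var}_{\pi_x}(\phi)\le8s(x)$, where $s(x)=\mathbb E\,\mathrm{Var}_{\pi_x}(c)\le a(x)^2$. Therefore
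$$\Big|2a'\!\int\varphi\Big|\le\Big(\liminf_NN\sum_jD_j(1-w_j)\Big)^{1/2}\Big(8\int\varphi^2s\Big)^{1/2}+C_{\varphi,\ell}\sqrt t+o_\ell(1).$$

First take $w_j=0$, $\ell\to\infty$ and $\varphi\to a^{-2}$. With (18) we get $\int s/a^4\ge\int a^{-2}$. Hence $s=a^2$ almost everywhere, and by continuity $\pi_x=\rho_{a(x)}$ for every $x$.

Next take $t\to0$ before the other two limits. The lower bound on $N\sum_jD_j(1-w_j)$ then tends to $\frac12a'^2\iota$. Subtracting it from (18) gives (17). ∎

This proves Theorem 2(a).

## 6 Peaks in contact

Contacts between two high sites are measured by
$$\mathcal C_K=\frac1N\sum_{j\in B}\big\langle\kappa_j\,1_{\{e_j>K\}}1_{\mathcal A}\big\rangle .$$
When two high sites share a move with a low one, the low one is likely to become comparable to the second highest. Approximate reversibility then makes pairs of high sites no more frequent than triples. Choosing the third site far away makes triples rare.

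**Lemma 5.** *Let $R\ge C\Lambda$, and let $K$ be large, depending on $R$, $B$ and $B'$. For $T_j\subset B'$, let $\omega_j$ be $1_{\mathcal A}$ times the energy on the sites of $B'$ within distance $CRN/K$ of $j$. Otherwise set $\omega_j=0$. For large $N$,*
$$\mathcal C_K\le\frac{C\Lambda}{R}\,\frac1N\sum_{j\in B'}\langle\kappa_j\rangle+CR\sum_jD_j(\omega_j),\tag{19}$$
*where $C$ depends only on $\alpha$.*

*Proof.* Let $\bar P$ be a conditional expectation for Lebesgue measure, $w$ a bounded $\bar P$-invariant weight, and $\mathcal B$ a set with $\bar P1_{\mathcal B}\le\theta<1$. In the norm of $L^2(w)$,
$$\|\psi\|\le\|\psi1_{\mathcal B^c}\|+\|\psi-\bar P\psi\|+\sqrt\theta\,\|\psi\| .$$
Hence
$$\langle w\rangle\le C_\theta\Big[\langle w1_{\mathcal B^c}\rangle+\int w(\psi-\bar P\psi)^2\Big].\tag{20}$$

*Step 1: ordering the triplet.* Apply (20) with $\bar P=P_j$, $\mathcal B^c=\{c_{j-1}\ge c_j\ge c_{j+1}\}$ and $\theta=5/6$. Take $w=\kappa_j1_{\{e_j>K\}}1_{\mathcal A}$, which is at most $C\Lambda N\omega_j$. With $k=j-1$,
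$$\mathcal C_K\le C\Lambda\sum_jD_j(\omega_j)+C\,\mathcal C',\qquad\mathcal C'=\frac1N\sum_k\big\langle\epsilon_k\epsilon_{k+1}1_{\{\epsilon_k\ge\epsilon_{k+1}>cK\}}1_{\mathcal A}\big\rangle .$$

*Step 2: a distant third site.* For $p\ge k+2$, let $E$ and $e$ refer to the triple $(k,k+1,p)$. Define
$$w_{kp}=\frac{Ee^2}{RN^2}\;1_{\{K'<e\le RN/(p-k)\}}\;1_{\{c_k\text{ is the largest of the three}\}}\;1_{\mathcal A},$$
where $K'$ is a small multiple of $K$. For large $K$, only sites $p\in B'$ occur.

On the event appearing in $\mathcal C'$, every $p$ with $\epsilon_p\le\epsilon_{k+1}$ has $e\asymp\epsilon_{k+1}$. At most $\Lambda N/\epsilon_{k+1}$ sites of $B'$ violate this condition, and $\Lambda N/\epsilon_{k+1}\ge1$. For $R\ge C\Lambda$, at least $cRN/\epsilon_{k+1}$ such sites $p$ remain in the allowed range. Thus $\mathcal C'\le C\sum_{k,p}\langle w_{kp}\rangle$.

Now apply (20) to $w_{kp}$. Let $\bar P$ be the move of this triple, conditioned on $c_k$ remaining the largest, and let $\mathcal B=\{\min(\epsilon_{k+1},\epsilon_p)\le\eta e\}$. By (T2) we can take $\theta=1/2$. On $\mathcal B^c$,
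$$w_{kp}\le\frac{3\,\epsilon_k\epsilon_{k+1}\epsilon_p}{\eta^2RN^2}\,1_{\mathcal A}.$$
Summing over $p$ and $k$ gives the first term of (19).

*Step 3: the cost of the distant move.* Let $\tau$ bring the content of $p$ to $k+2$ by nearest-neighbour swaps. The function $(P_{k+1}\psi)\circ\tau$ is $\bar P$-invariant, so replacing $\bar P\psi$ by it can only increase the integral in (20). Telescoping along the swaps,
$$\int w_{kp}(\psi-\bar P\psi)^2\le(p-k)\sum_{n=k+2}^{p}\int w_{kp}^{(n)}\,\mathcal G_n .$$
Here $w_{kp}^{(n)}$ is $w_{kp}$ with $c_n$ in place of $c_p$. Also $\mathcal G_{k+2}=(\psi-P_{k+1}\psi)^2$, and $\mathcal G_n=(\psi-\psi\circ\tau_{n-1,n})^2$ for $n>k+2$.

For fixed $k$ and $n$, the values of $E$ and $e$ no longer depend on $p$. Therefore
$$\sum_{p\ge n}(p-k)\,w_{kp}^{(n)}\le3R\,\epsilon_k\,1_{\mathcal A}\,1_{\{n-k\le RN/K'\}} .$$
The sum over $k$ is at most $3R\,\omega_{n-1}$. By (15), this gives the second term of (19). ∎

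We have $\omega_j\le\Lambda N$ and $N^{-1}\sum_j\langle\omega_j\rangle\le CRN/K$. For arbitrary baths, (14) gives $\sum_jD_j(\omega_j)\le C\Lambda$. For critical baths, (17) makes this sum vanish as $N\to\infty$ and then $K\to\infty$. Since $R$ is arbitrary,
$$\lim_{K\to\infty}\limsup_N\mathcal C_K=0\qquad\text{(critical baths)}.\tag{21}$$

The remaining contacts involve at least one moderate site, which can be replaced by a local average. We use this to derive an equation for the characteristic function of $\mu_N$.

Take nonzero $\lambda_0,\dots,\lambda_n$ with zero sum, and set
$$\Theta(\mathbf x)=\exp\Big(\mathrm i\sum_r\lambda_r\,\mu_N([0,x_r])\Big).$$
Let $\varphi$ be smooth, with compact support in $\{x_0<\dots<x_n\}\cap B^{n+1}$. Write $\|\varphi\|_*=\max_r\sup_{x_r}\int|\varphi|\prod_{s\ne r}dx_s$.

Let $\chi_0$ be a smooth nonincreasing function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put $\chi=\chi_0(\mu_N(\zeta)/\Lambda)$ and $\phi=F\chi_0(F/2K)$. Cut $B$ into boxes $I$ of length $\delta$, and let $u(x)=\pi_I(\phi)$ for $x\in I$. With derivatives taken in the sense of distributions, define
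$$\mathcal R=\Big\langle\chi\int\varphi\sum_r\big[\partial_r^2-2\mathrm i\lambda_ru(x_r)\partial_r-\lambda_r^2u(x_r)^2\big]\Theta\,d\mathbf x\Big\rangle .$$

**Lemma 6.** *With $C$ depending only on $\alpha$ and the $\lambda_r$,*
$$\limsup_{\delta\to0}\limsup_N|\mathcal R|\le\limsup_N\Big[C\|\varphi\|_*\,\mathcal C_{cK}+C_{\varphi,\zeta}\Big(\frac{\langle|\mu_N(\zeta'')|\rangle}{\Lambda}+\frac{Q_N}{\Lambda^2}\Big)\Big].\tag{22}$$

*Proof.* Let $\Xi=\int\varphi\,\Theta\,d\mathbf x$. The moves that change $\Xi$ lie inside $B'$ and do not change $\chi$. Hence $\langle\chi L\Xi\rangle=-\langle\Xi L\chi\rangle$.

A move of $T_j$ changes $\mu_N(\zeta)$ by $O(E_j/N^2)$. Its drift is given by $N^2L\mu_N(\zeta)=2\mu_N(\zeta'')$, up to a term that vanishes in $L^1$. Taylor's formula then bounds $N^2\langle\chi L\Xi\rangle$ by the second term of (22). It remains to compare this quantity with $2\mathcal R$.

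Regard $\Theta$ as a function of the integers $k_r=\lfloor Nx_r\rfloor$. A triplet affects at most one of the partial sums. Under merging moves, the generator acts on each $k_r$ as a walk, with jumps $\pm1$ at rate $2/3$ and $\pm2$ at rate $1/3$. This contributes $2\int\varphi\sum_r\partial_r^2\Theta+o(1)$ to $N^2L\Xi$.

To compute the correction, put $z_k=e^{\mathrm i\lambda_r\epsilon_k/N}-1$. Let $s_2$ and $s_3$ be the elementary symmetric polynomials of degrees two and three in $(z_k)_{k\in T_j}$. The product $\prod_{k\in T_j}(1+z_k)$ is conserved, so
$$(P_j-P_j^\circ)\Theta=-\tfrac13\,\Theta|_{k_r=j-2}\times\begin{cases}P_j(s_2+s_3),&k_r=j-1,\\P_j(s_2+2s_3),&k_r=j.\end{cases}$$

We have $N^2|s_3|\le C\kappa_j\min(1,e_j/N)$, so the terms with $s_3$ cost at most $C\|\varphi\|_*\mathcal C_K+o(1)$. Write $Z_k=Nz_k/(\mathrm i\lambda_r)$, so that $|Z_k|\le\epsilon_k$. For each $r$, the terms with $s_2$ give
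$$\frac{2\lambda_r^2}{N}\sum_j\Big\langle\Psi_j\,P_j\Big[\tfrac13\sum_{k<l\in T_j}Z_kZ_l\Big]\Big\rangle+o(1).$$
Here $\Psi_j$ is $\chi$ times the integral of $\varphi\Theta$ over the other variables, at $k_r=j-2$. It is $j$-invariant and bounded by $\|\varphi\|_*1_{\mathcal A}$. Exchanging two sites $l,p\in B'$ changes it by at most $C_\varphi(\epsilon_l+\epsilon_p)/N$.

We can drop $P_j$. On $\{e_j\le K\}$ this follows from Lemma 2(b), and on the complement the error is at most $C\|\varphi\|_*\mathcal C_K$.

Next split $Z=Z^<+Z^>$, with $Z^<=Z\chi_0(\epsilon/2K)=\phi(c)+O(K^2/N)$. Then
$$(Z_k-u)(Z_l-u)=(Z_k^<-u)(Z_l-u)+Z_k^>(Z_l^<-u)+Z_k^>Z_l^> .$$
The last term costs at most $C\|\varphi\|_*\mathcal C_{cK}$.

In each of the other two terms, exchange the site carrying $Z^<$ with a site $p$ of the same box, and average over $p$. This leaves $u$ unchanged and turns $\phi(c)$ into $u$, so the term cancels. By Lemma 2(c), the error is $O(\sqrt\delta)$. The change of $\Psi_j$, the box edges, and the case where $p$ is the other site of the pair contribute $O(1/N)$, by (2) and Lemma 1.

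We may therefore replace $\frac13\sum_{k<l}Z_kZ_l$ by $\frac23u\sum_{k\in T_j}Z_k-u^2$. Finally,
$$\mathrm i\lambda_rZ_k\,\Theta|_{k_r=k-1}=N\big(\Theta|_{k_r=k}-\Theta|_{k_r=k-1}\big),$$
and changing $\Theta|_{k_r=j-2}$ into $\Theta|_{k_r=k-1}$ in front of $Z_k$ costs $O(\kappa_j/N)$. This produces the last two terms of $2\mathcal R$. ∎

## 7 Statistical properties of the condensate

### 7.1 Upper bound in Theorem 1

We use the fact that a high peak brings its neighbours to infinite temperature, a mechanism described in [7].

Work along a subsequence of Lemma 3, and let $\bar u(x)=\mathbb E\,\pi_x(F)\le\min(g,h)$. We claim that
$$\liminf_N\frac1N\sum_{j\in B}\langle\kappa_j\rangle\ge\int_B\big[\bar u^2+2g(h-\bar u)\big]dx .\tag{23}$$
This suffices, by (10) with $B\uparrow(0,1)$, because
$$h^2-\bar u^2-2g(h-\bar u)=\Delta^2-(g-\bar u)^2\le\max(\Delta,0)^2 .$$

For $K<K'$ and $\hat\epsilon=\min(\epsilon,K)$,
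$$\epsilon_k\epsilon_l\ge\hat\epsilon_k\hat\epsilon_l+1_{\mathcal A}\big[(\epsilon_k-K')_+\,\hat\epsilon_l+\hat\epsilon_k\,(\epsilon_l-K')_+\big].$$
Insert this in (1) and drop $P_j$ by Lemma 2(b). As $N\to\infty$ and then $K\to\infty$, the first term gives at least $\int_B\bar u^2$.

For the other terms, consider the distribution of $k/N$ and of the masses around $k$ under the weight $N^{-1}\sum_{k\in B}(\epsilon_k-K')_+1_{\mathcal A}$. These finite measures are tight, by Lemmas 1 and 2(c). Let $\nu$ be a limit point as $N\to\infty$ and then $K'\to\infty$. It has four properties.

1. Its $x$-marginal is at most $(h-\bar u)\,dx$ on $B$. The missing mass is at most $\limsup_N\langle\mu_N(\zeta)1_{\mathcal A^c}\rangle\le C/\Lambda$, by (11).

2. The masses around $k$ are exchangeable, by Lemma 2(c).

3. It is invariant under uniform splitting of $c_{k+1}+c_{k+2}$. To see this, let $H$ be a continuous, compactly supported function of finitely many neighbours, including these two. Let $\bar P$ be the move of $T_{k+1}$ conditioned on $c_k$ being the largest. Apply Lemma 2(b) to $(E_{k+1}-K')_+1_{\mathcal A}1_{\{c_k\text{ largest}\}}(H-\bar PH)$, which $P_{k+1}$ annihilates. By (T1), the two smaller masses are bounded on its support. So $E_{k+1}$ may be replaced by $\epsilon_k$ as $K'\to\infty$, and (T3) applies.

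4. Given $x$, the mean of $c_{k+1}$ is at least $a(x)$. Indeed, Lemma 2(c) replaces $\min(c_{k+1},\ell)$ by its box average. By (16) and concavity, this average is at least $\inf_I\rho_{a}(\min(c,\ell))-o(1)$ in probability. The total weight is at most $\Lambda$, so this bound passes to $\nu$. Let the box shrink and $\ell\to\infty$.

By properties 2 and 3, given $x$ the neighbours follow a mixture of product laws invariant under the splitting move of [17]. The Laplace transform $\hat\pi$ of each component obeys $(s\hat\pi)'=\hat\pi^2$. The component is therefore exponential, with some mean $b\ge0$.

By property 4 and Jensen's inequality, the mean energy of a neighbour is $\mathbb E[h_C(b)\,|\,x]\ge g(x)$. Letting $K\to\infty$ and then $\Lambda\to\infty$ proves (23).

### 7.2 Lower bound in Theorem 1

Suppose that $\Delta\ge c_0>0$ on an interval, and that $Q_N\to0$ along a subsequence. By (11), $\mu_N\to h\,dx$ in probability inside $(0,1)$. Also $\mu_N(\zeta'')\to\int\zeta''h=0$ in $L^2$.

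Cut the interval into pieces of small length $\delta_0$. By Lemma 1, along a further subsequence one piece $B'$ has $N^{-1}\sum_{j\in B'}\langle\kappa_j\rangle\le C\delta_0$. Let $B$ be its middle half. Choose $\zeta$ supported within $\delta_0$ of $B'$, and take $\Lambda=4\int\zeta h\le C\delta_0$. Then $\chi\to1$ in probability. Lemma 5 with $R=\delta_0^{1/2}$ gives $\mathcal C_{cK}\le C\delta_0^{3/2}$ for large $K$.

Take $n=1$ and $\lambda_1=-\lambda_0=1$. Then $\Theta$ converges to $\Theta^0=\exp(\mathrm i\int_{x_0}^{x_1}h)$, uniformly on $B^2$ in probability. Choose $\varphi=\varphi_0(x_0)\varphi_1(x_1)\overline{\Theta^0}$, where $\varphi_0,\varphi_1$ are disjoint bumps of height one and width of order $\delta_0$. Since $h'$ is constant,
$$\mathcal R=-\iint\varphi_0\varphi_1\sum_{r=0,1}\big\langle(h-u)^2(x_r)\big\rangle\,dx_0\,dx_1+o(1).$$

By Lemma 3, $\langle u\rangle\le g+O(\delta)+o(1)$. Hence $|\mathcal R|\ge c\,c_0^2\delta_0^2$ for small $\delta$ and large $N$. But (22) gives $|\mathcal R|\le C\delta_0^{5/2}$ in the same limit. This is a contradiction for small $\delta_0$, and Theorem 1 is proved. ∎

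### 7.3 Proof of Theorem 2

The measures $\mu_N$ are tight, by (2). Write a limit point as $g\,dx+\xi$. Part (a) and (16), applied to truncated energies, give $\xi\ge0$. Fatou's lemma gives $\mathbb E\,\xi\le\Delta\,dx$.

By (16), applied to $\pm\phi$, $u\to g$ uniformly in probability as $N\to\infty$, $\delta\to0$ and $K\to\infty$. On $\mathcal A$, the variation of $\Theta$ over $B$ is bounded in each variable. So we may replace $u$ by $g$ in $\mathcal R$.

Now use (21) in (22) and let $\Lambda\to\infty$. The limit $U$ of $\langle\Theta\rangle$ satisfies
$$\sum_r\big[\partial_r^2-2\mathrm i\lambda_rg(x_r)\partial_r-\lambda_r^2g(x_r)^2\big]U=0$$
weakly in the region $0<x_0<\dots<x_n<1$. Removing the deterministic phase, $v(\mathbf x)=\mathbb E\exp(\mathrm i\sum_r\lambda_r\,\xi([0,x_r]))$ solves
$$\sum_r\big[\partial_r^2+\mathrm i\lambda_r\,g'(x_r)\big]v=0 .\tag{24}$$

The boundary conditions follow from the bound on $\mathbb E\,\xi$. It shows that $v$ is Lipschitz, with $|\partial_rv|\le|\lambda_r|\Delta(x_r)$. Since $\Delta(0)=\Delta(1)=0$, the even reflections of $v$ across $x_0=0$ and $x_n=1$ solve the reflected equation. By elliptic regularity, $v$ is $C^2$ away from the diagonals and satisfies Neumann conditions.

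Itô's formula now shows that
$$v(\mathbf X_t)\exp\Big(\mathrm i\int_0^t\sum_r\lambda_r\,g'(X^r_s)\,ds\Big)$$
is a bounded martingale up to the first collision. At a collision, $v$ reduces to the same function with one point fewer and the two $\lambda_r$ added. Induction from $v=1$ at $n=0$ gives (6). The limit point is therefore unique.

Appendix C shows that $\xi$ is purely atomic, that (8) holds, and that
$$\mathbb E\sum_k\xi_k^2=\int_0^1\Delta^2\,dx .\tag{25}$$
This proves (b) and (e).

For (c), realize the convergence of $\mu_N$ almost surely. The sites in a small neighbourhood of $y_k$ carry a total energy close to $N\xi_k$. By (12), the sum of $\epsilon_i\epsilon_l/N^2$ over distinct sites there tends to zero in probability as the neighbourhood shrinks. So one site carries almost all of this energy. Conversely, a site with energy of order $N$ produces an atom.

By (c), Fatou's lemma and (25), $\liminf_NQ_N\ge\int\Delta^2$. The reverse inequality is (5). This proves (d). ∎

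## 8 A critical summary

For all baths and all $\alpha>1$, the crossing of the critical line by the average profile is equivalent to a positive participation ratio. For critical baths, the law of the NESS is now known on both the microscopic and the macroscopic scale.

The driven condensate differs from the equilibrium one in two precise ways. First, its energy is not self-averaging, since (25) gives
$$\mathbb E\,\xi([0,1])^2\ge\int\Delta^2>\Big(\int\Delta\Big)^2=\big(\mathbb E\,\xi([0,1])\big)^2 .$$
Second, it consists of infinitely many peaks in the limit. The tail (8) corresponds to a size distribution with the Takayasu exponent $4/3$. This broad distribution is consistent with the absence of a condensation bump reported in [6].

Equation (6) can be read as the steady state of peaks that diffuse, merge, collect energy at the rate $2g''(x)$, and are absorbed at the ends. That rate is the source term proposed in [6]. We have proved convergence of the stationary law only, and not of the trajectories.

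Some questions remain open. For subcritical baths we have the threshold and the bound (5), but no limit law. There a peak can travel a macroscopic distance while releasing energy, so we expect the background itself to be random. The proofs also use $F(c)=c^\alpha$, finite-efficiency baths and mobile peaks, and they give no rate of convergence in $N$.

## Appendix A: The triplet move and its invariant laws

The curves of constant $(M,E)$ are tangent to the vector field
$$\mathbf t=(F_2'-F_3',\,F_3'-F_1',\,F_1'-F_2'),\qquad F_k'=F'(c_k).$$
Conditioned Lebesgue measure is proportional to the time spent along its flow. On the degenerate levels, with three equal masses or two zero masses, the move is a uniform permutation. The resulting kernel is weakly continuous.

In the sector $c_1\ge c_2\ge c_3$, the curve is parametrized by $c_3$, with weight $dc_3/(F_1'-F_2')$. It ends where $c_2=c_3$.

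*Proof of (T1).* In this sector, convexity gives $(\alpha-1)c_1^{\alpha-1}c_2\le M^\alpha-E\le2\alpha M^{\alpha-1}c_2$, and $c_1\asymp M$.

*Proof of (T3).* By (T1), the two smaller masses stay bounded. Energy conservation then shows that $c_1$ changes by $O(c_1^{1-\alpha})$, so $c_2+c_3$ is conserved in the limit. The weight becomes uniform.

*Proof of (T2).* Scale to $M=1$. Take any sequence of levels $E_n\to E$, and $\eta_n\to0$. If $E<1$, the limit law gives no weight to $c_3=0$. If $E=1$, then $c_3$ is asymptotically uniform on an interval $[0,c_*]$, with $c_*^\alpha\asymp e$ by (T1). In both cases the probability of $\epsilon_3\le\eta_ne$ tends to zero. Compactness gives (T2).

*Invariant product laws.* Let $\pi^{\otimes3}$ be invariant, and let $p=\pi(\{0\})$. A zero mass can result only from a triple with at least two zeros. Thus $p=p^3+2p^2(1-p)$, so $p\in\{0,1\}$.

Suppose $p=0$. Invariance gives $\int\mathbf t\cdot\nabla(\phi_1\otimes\phi_2\otimes\phi_3)\,d\pi^{\otimes3}=0$ for all $\phi_k\in C_c^\infty(0,\infty)$. This integral is the determinant whose columns are $(\pi(\phi_k'),\pi(F'\phi_k),\pi(\phi_k))$. The three linear functionals are therefore dependent, so that
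$$\lambda\pi'=(m-\beta F')\pi$$
in the sense of distributions, with $(\lambda,m,\beta)\ne0$. If $\lambda=0$, then $\pi$ is a point mass. Otherwise it is a Gibbs law, and normalizability forces a nonnegative inverse temperature.

*Comparison with the exponential law.* We use the sign-change criterion of [18]. For a Gibbs law $\pi$ with $\beta>0$ and mean $a$, the function $\log(\pi/\rho_a)$ is strictly concave. The two laws have equal mass and mean, so $\pi-\rho_a$ changes sign exactly twice, with pattern $-,+,-$. Subtract from a convex $\phi$ its chord through the two crossing points. This gives $\pi(\phi)\le\rho_a(\phi)$, strictly for $\phi=c^2$. Point masses are covered by Jensen's inequality.

## Appendix B: Existence, density and entropy balance

For fixed large $N$, (13) gives $LV\le-c_N\sum_i\epsilon_i^2+C_N$, with $V\ge0$. The kernel is weakly continuous, so time averages yield a stationary law. The same drift inequality gives $\sum_i\langle\epsilon_i^2\rangle<\infty$ for every stationary law.

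All moves preserve absolute continuity. To exclude a singular part, it is therefore enough to produce a density with positive probability from any starting point.

Resets of $c_1$ and moves of $T_2$ first bring $T_2$ to a nondegenerate level. Move $T_2$ again and reset $c_1$. The old and new values of $c_1$ are independent and have densities. Since $F'$ is injective, the new pair $(M_2,E_2)$ has a density. Another move of $T_2$ then gives a density to $(c_1,c_2,c_3)$. The map $(c_{j-1},c_j)\mapsto(M_j,E_j)$ is nonsingular almost everywhere, so the moves of $T_3,T_4,\dots$ add one site at a time.

To prove (14), let $l_K$ be $\log f$ truncated to $[-K,K]$, so that $\langle Ll_K\rangle=0$. Primes denote values after a move. Each triplet contributes
$$-\langle(P_j-1)l_K\rangle=\tfrac12\iint(f-f')(l_K-l_K').$$
This increases to a limit that is at least $4D_j$, because $(f-f')\log(f/f')\ge4(\sqrt f-\sqrt{f'})^2$.

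The left bath contributes $\frac12\iint(f\rho_L'-f'\rho_L)(l_K-l_K')$. Put $s=\log(\rho_L/\rho_L')$ and $t=\log(f/f')$. The first factor has the sign of $t-s$, and the second lies between $0$ and $t$. The integrand is thus bounded below by the integrable function $-|f\rho_L'-f'\rho_L|\,|s|$, and its limit is at least $(f\rho_L'-f'\rho_L)s$. By Fatou's lemma, the contribution is asymptotically at least
$$\langle\log\rho_L(c_1)\rangle-\rho_L(\log\rho_L)=J\big[m_L(a_R-a_L)-\beta_L(h_R-h_L)\big].$$
The right bath is treated in the same way. All contributions add up to zero, which gives (14).

## Appendix C: The limit measure

*Second moment.* Let $m_k(x,y)=\mathbb E\,\xi((x,y])^k$. These moments are finite, since the coalescence time has exponential tails. Itô's formula and (6) give $m_1=\int_x^y\Delta$. By the Markov property,
$$-(\partial_x^2+\partial_y^2)\,m_2=2\,[g'(y)-g'(x)]\,m_1\qquad(0<x<y<1).$$
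Moreover, $m_2$ vanishes on the diagonal and satisfies Neumann conditions on the other two sides.

Even reflections turn this into a Dirichlet problem on a square, and odd reflections into a periodic problem with bounded source. So $m_2$ is $C^1$ up to the boundary. Dominated convergence and the divergence theorem give
$$\mathbb E\sum_k\xi_k^2=\lim_{t\to0}\frac1t\int_0^{1-t}m_2(x,x+t)\,dx=\int_0^1\partial_ym_2(x,x)\,dx=\iint_{x<y}[g'(y)-g'(x)]\,m_1 .$$
Now $g'(y)-g'(x)=\Delta'(x)-\Delta'(y)$, and
$$\int_0^z\!dx\int_z^1\!dy\,[\Delta'(x)-\Delta'(y)]=\Delta(z).$$
Inserting $m_1=\int_x^y\Delta(z)\,dz$ proves (25).

*Small atoms.* Let $\xi_{\rm d}$ be the diffuse part of $\xi$. Along partitions of $[0,1]$ with vanishing mesh,
$$\sum_I\mathbb E\big[1-e^{-\lambda\xi(I)}\big]\to\Upsilon(\lambda):=\mathbb E\Big[\lambda\,\xi_{\rm d}([0,1])+\sum_k(1-e^{-\lambda\xi_k})\Big].$$
For a Brownian motion $R_t$ with generator $2\,d^2/dr^2$, started at $r$ and stopped at zero, the Feynman–Kac formula gives
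$$\mathbb E\exp\Big(-\lambda b\int R_t\,dt\Big)=\frac{\mathrm{Ai}\big((\lambda b/2)^{1/3}r\big)}{\mathrm{Ai}(0)} .$$

Reflection at the ends only reduces the gap between the two paths in (6). Taking $b=\max g''$ gives $\mathbb E[1-e^{-\lambda\xi(I)}]\le C\lambda^{1/3}|I|$. Hence $\Upsilon(\lambda)=o(\lambda)$ and $\xi_{\rm d}=0$.

Now let $I$ be farther than $\delta$ from the ends. The two paths meet before either moves by $\delta$, except with probability at most $C|I|/\delta$. This follows from the independence of their sum and difference, and it holds for every $\lambda$. On the main event, $g''$ can be frozen up to an error $O(\delta)$.

Use $|\mathrm{Ai}'(0)|/\mathrm{Ai}(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$, and let $\lambda\to\infty$ and then $\delta\to0$. We obtain
$$\Upsilon(\lambda)\sim\frac{\Gamma(2/3)}{\Gamma(1/3)}\,\lambda^{1/3}\int_0^1\Big(\tfrac32g''\Big)^{1/3}dx .$$
Finally, $\Upsilon(\lambda)=\lambda\int_0^\infty e^{-\lambda s}\,\mathbb E\#\{k:\xi_k>s\}\,ds$. Karamata's Tauberian theorem for monotone functions gives (8).
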